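\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Sign-changing speeds of bistable pulsating waves\\ for Lotka-Volterra competition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the speed of bistable pulsating waves depends on the direction, for two-species Lotka-Volterra competition systems in spatially periodic habitats without advection. For scalar equations, the speeds in two directions never have opposite signs. For competition systems, W. Ding and X. Liang found a habitat in which one speed is zero and the other is not, leaving open whether opposite signs can occur. We show that they can, and that the speeds obey no sign constraint at all. In one dimension, every pair of real numbers is the pair of rightward and leftward speeds of some habitat. In any dimension, every continuous function on the unit sphere is approximated uniformly by speed functions, and can be matched exactly in finitely many directions. In dimension two or higher, we also construct habitats in which every localized population of either species dies out, however large it is. This property survives small perturbations of the coefficients.
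\end{abstract}

\section{Introduction and main results}
\subsection{Introduction}
This paper is concerned with the competition-diffusion system
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\partial_t u_1=\Delta u_1+u_1\big(r_1(x)(1-u_1)-k_1(x)u_2\big), & (t,x)\in\R\times\R^N,\vspace{5pt}\\
\partial_t u_2=\Delta u_2+u_2\big(r_2(x)(1-u_2)-k_2(x)u_1\big), & (t,x)\in\R\times\R^N,
\end{array}\right.
\end{equation}
where $N\geq1$. Here $u_i$ is the density of the $i$-th species, $r_i$ is its growth rate, and $k_i$ is its sensitivity to the competitor. We call $p=(r_1,r_2,k_1,k_2)$ a \emph{habitat} if it is smooth, $\ell\Z^N$-periodic for some $\ell>0$, and satisfies the strong competition condition
$$k_i(x)>r_i(x)>0\quad\hbox{for all }x\in\R^N,\ i=1,2.$$
The semi-trivial states $(1,0)$ and $(0,1)$ are then both linearly stable. Throughout the paper, solutions take their values in $[0,1]^2$.

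A \emph{pulsating wave} in the direction $e\in\Sp$ with speed $c\in\R$ is an entire classical solution of the form $(u_1,u_2)(t,x)=\phi(x\cdot e-ct,x)$, where $\phi$ is $\ell\Z^N$-periodic in its second variable and
$$\phi(-\infty,x)=(1,0),\qquad \phi(+\infty,x)=(0,1)\quad\hbox{uniformly in }x.$$
The first species advances in the direction $e$ if $c>0$, and retreats if $c<0$. When $c=0$, the wave is a stationary front. All our examples belong to the following class, in which the usual bistable structure holds and the speed is well defined.

\begin{defi}\label{admissible}
A habitat is called admissible if the following two properties hold:
\begin{itemize}
\item[{\rm (B1)}] every $\ell\Z^N$-periodic steady state with values in $(0,1)^2$ is linearly unstable;
\item[{\rm (B2)}] for each $e\in\Sp$, there is exactly one speed $c^*(e)$ for which a pulsating wave in the direction $e$ exists, and $c^*$ is continuous on $\Sp$.
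\end{itemize}
\end{defi}

Let us recall what is known about the sign of the speed. When the coefficients are constant, the wave exists and is unique and stable \cite{G1,K1,K2}. Its speed does not depend on $e$, so its sign designates a winner. We refer to \cite{girardin19} for a review of this sign problem, and to \cite{kenne,mxz} for its recent resolution in the case of species that differ only in their diffusion rates.

For the scalar periodic bistable equation $\partial_tu=\Delta u+f(x,u)$, the speed does depend on the direction, but there is still at most one winner. Indeed, any nonzero speed has the sign of the integral of $f$ over a periodicity cell times $(0,1)$; see \cite{dhz,ducrot}. Ding and Giletti \cite{dg} proved that this is the only constraint when $N=1$: the pairs $(c^*(1),c^*(-1))$ fill exactly the set $[0,\infty)^2\cup(-\infty,0]^2$. For $N\geq2$, they prescribed the speeds in finitely many rational directions, again with a common sign.

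For periodic competition systems in one dimension, pulsating waves were obtained in \cite{dhy,dlw,girardin} by means of the theory of Fang and Zhao \cite{fz}. Sufficient conditions for a given sign can be found in \cite{dl,wo}. Girardin and Nadin \cite{gn} studied the limit of infinitely strong competition. For growth terms as in \eqref{eq:main} and constant competition rates, they showed that the limiting speed either vanishes or has the sign of a quantity independent of the direction. The work closest to ours is that of Ding and X. Liang \cite{dl}, who constructed a habitat in which the speed is zero in one direction and nonzero in the opposite one. Their example still has the sign pattern allowed for scalar equations, and it leaves the following question open.

\begin{quote}
\emph{Can the speeds in two directions have strictly opposite signs, so that the winner depends on the orientation of the interface? More generally, which speed functions $c^*$ can occur?}
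\end{quote}

The question would be trivial in the presence of advection, since a constant drift $b$ adds $\pm\, b\cdot e$ to the speed. In \eqref{eq:main}, however, both species perform the same unbiased diffusion and have constant carrying capacities. We answer the first question affirmatively. We answer the second one completely for $N=1$, and up to uniform approximation for $N\geq2$.

Our method comes from the work of Ding and Z. Liang \cite{source} on time periodic competition systems (see also \cite{D1}). They add a corrector for the rapid oscillations to the homogenized wave, and then turn it into super- and sub-solutions in the manner of Fife and McLeod \cite{fm}. The remaining error is absorbed by a shift that grows linearly in time. This bounds the true speed without any information on the true profile, and it works when the homogenized speed is zero. We apply this idea to spatial oscillations and carry the correctors to arbitrary order, because the dependence on $e$ appears only in the higher-order terms. As in \cite{source}, an exact wave of the type found by Rodrigo and Mimura \cite{M3} makes the decisive coefficients computable. Other expansions of bistable speeds at small period, for scalar equations, are given in \cite{dlx,dx,hps}.

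\subsection{Wave speeds of opposite signs}
Our first result is an explicit one-dimensional example. Given $k>1$, consider
\begin{equation}\label{example}
\begin{array}{ll}
r_1(x)=1+\eps\cos(x/L), & k_1(x)=k-\eps\sin(x/L),\vspace{4pt}\\
r_2(x)=1-\eps\cos(x/L), & k_2(x)=k+\eps\sin(x/L).
\end{array}
\end{equation}

\begin{theo}\label{th:one}
Let $N=1$ and $k>1$. There exist positive constants $\Gamma_k,\eps_*,L_*,M$ such that, for $0<\eps\leq\eps_*$ and $0<L\leq L_*$, the habitat \eqref{example} is admissible and
\begin{equation}\label{est:one}
c^*(-1)=-c^*(1),\qquad \big|c^*(1)-\Gamma_k\eps^2L^3\big|\leq M\eps L^4.
\end{equation}
In particular, for each $\eps\in(0,\eps_*]$, we have $c^*(1)>0>c^*(-1)$ for all small $L>0$. For $k=5$, the constant is $\Gamma_5=10/57$.
\end{theo}

A translation by half a period exchanges the two species in \eqref{example}, so neither is a better competitor. Nevertheless the interface is not pinned: whichever species occupies the left half-line takes over the habitat.

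The mechanism can be seen formally. Write the oscillating part of the reaction as $\eps A(w)\cos(x/L)+\eps B(w)\sin(x/L)$, where $w$ is the vector of unknowns. A two-scale expansion produces the effective first-order term
$$\eps^2L^3\big(DA(w)DB(w)-DB(w)DA(w)\big)\partial_xw.$$
This commutator is zero for a scalar equation, whereas for \eqref{example} it has a sign along the whole front. A related drift is known in the homogenization of linear cooperative systems \cite{cap,ps}.

\subsection{The set of admissible wave speeds}
Our main result shows that the speeds in different directions are independent in a strong sense.

\begin{theo}\label{th:all}
Let $N\geq1$, let $\gamma:\Sp\to\R$ be continuous, let $E\subset\Sp$ be finite, and let $\delta>0$. There exists an admissible habitat $p$ such that
$$c^*=\gamma\ \hbox{ on }E\qquad\hbox{and}\qquad |c^*-\gamma|\leq\delta\ \hbox{ on }\Sp.$$
In particular, when $N=1$, the pairs $(c^*(1),c^*(-1))$ fill the whole plane $\R^2$.

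Moreover, for any given $k_0>1$, one can take for $p$ a trigonometric polynomial such that $\|\Lambda^{-2}p-(1,1,k_0,k_0)\|_{L^\infty}\leq\delta$ for some $\Lambda>0$.
\end{theo}

Let us compare this theorem with \cite{dg}. The prescribed speeds may have any signs, the directions need not be rational, and the speed is controlled on the whole sphere. In addition, we have only four coefficients at our disposal, rather than an arbitrary function $f(x,u)$. The factor $\Lambda$ is a change of the units of space and time. Thus every speed pattern appears, at a small scale, arbitrarily close to any symmetric homogeneous system with strong competition. For $N\geq2$, we do not claim that every continuous function is realized exactly.

\subsection{Mutual failure of invasion}
In a bistable system, a small population of newcomers always fails. One may still expect that, apart from borderline cases, one of the two species can establish itself from a sufficiently large colony. Our last result shows that this is false for $N\geq2$.

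\begin{theo}\label{th:toom}
Let $N\geq2$. There exist an admissible habitat $p$ and constants $\rho_0,\mu,C>0$ with the following property. Let $\hat p$ be any smooth vector of coefficients, not necessarily periodic, with $\|\hat p-p\|_{L^\infty}\leq\rho_0$. Let $\bar u$ be either $(1,0)$ or $(0,1)$. If a solution $u$ of \eqref{eq:main} with coefficients $\hat p$ has a continuous initial datum equal to $\bar u$ outside a ball of radius $R$, then
$$\|u(t,\cdot)-\bar u\|_{L^\infty}\leq C\me^{-\mu(t-CR)}\quad\hbox{for all }t\geq0.$$
\end{theo}

Ecologically, the resident always wins, and it does so in a time at most proportional to the diameter of the invading colony. A small uniform advantage given to one species does not change this outcome. The reason is that a colony of either species can be enclosed in a triangular region whose three sides all retreat. This is the erosion mechanism of Toom's cellular automaton \cite{toom,bg}. Here it is produced by a Lotka-Volterra system with isotropic diffusion.

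\vskip 10pt
{\bf Outline of this paper.}
Section 2 contains the comparison arguments. There we prove that nearly homogeneous habitats with small period are admissible, and that an approximate wave determines the speed up to its residual. In Section 3, we expand the speed to arbitrary order and prove Theorem \ref{th:one}. Theorems \ref{th:all} and \ref{th:toom} are proved in Sections 4 and 5. Section 6 is an appendix, in which we show that the coefficients needed in Section 4 do not vanish.

\section{Preliminaries}
We fix $k>1$ and set $p_0=(1,1,k,k)$. In this section, the constants $C$ and those implicit in $O(\cdot)$ depend only on $k$ and $N$. We write $\|\cdot\|$ for the supremum norm, $\zero=(0,0)$ and $\one=(1,1)$. Inequalities between vectors are componentwise, and $\gg$ means that both components are strictly ordered. A scalar added to a vector is added to each component.

\subsection{Comparison principle and the standing wave}
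The change of unknowns $w=(u_1,1-u_2)$ turns \eqref{eq:main} into
\begin{equation}\label{eq:coop}
\mathcal N[w]:=\partial_tw-\Delta w-F_{p(x)}(w)=0,
\end{equation}
where
$$F_p(w)=\big(r_1w_1(1-w_1)-k_1w_1(1-w_2),\ -r_2w_2(1-w_2)+k_2w_1(1-w_2)\big).$$
The states $(1,0)$ and $(0,1)$ become $\one$ and $\zero$. The map $F_p$ is quadratic in $w$ and linear in $p$, and we use the same formula for $p\in\C^4$. We write $F=F_{p_0}$.

Let $w$ be a solution with values in $[0,1]^2$, and let $\tilde w$ be bounded. Then $F_p(\tilde w)-F_p(w)$ is the product of $\tilde w-w$ and a bounded matrix with off-diagonal entries $k_1w_1\geq0$ and $k_2(1-w_2)\geq0$. Hence the comparison principle holds between $w$ and any bounded super-solution ($\mathcal N\geq0$) or sub-solution ($\mathcal N\leq0$), even one that leaves $[0,1]^2$.

Let $\mathcal C$ be the space of bounded uniformly continuous functions from $\R$ to $\R^2$. We use the following classical facts on the homogeneous system.

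\begin{prop}\label{known}
The following statements hold.
\begin{itemize}
\item[{\rm (i)}] Up to shifts, the equation $\partial_tw=\partial_{xx}w+F(w)$ has a unique monotone traveling wave $\Phi(x-ct)$ with $\Phi(-\infty)=\one$ and $\Phi(+\infty)=\zero$. It satisfies $\Phi'\ll\zero$.
\item[{\rm (ii)}] The operator $\cL=\partial_{\xi\xi}+c\partial_\xi+DF(\Phi)$ on $\mathcal C$ has $0$ as an algebraically simple eigenvalue, and the rest of its spectrum lies in a half-plane $\{\re\lambda\leq-\omega_0\}$ with $\omega_0>0$. The adjoint equation has an exponentially decaying solution $\Psi=(\psi_1,\psi_2)\gg\zero$, unique up to a factor.
\item[{\rm (iii)}] There exist $C_1,\omega,\sigma_1>0$ such that, if $g\in\mathcal C$ and $\|g-\Phi\|\leq\sigma\leq\sigma_1$, then the solution with initial datum $g$ satisfies $\|w(t,\cdot)-\Phi(\cdot-ct-h)\|\leq C_1\sigma\me^{-\omega t}$ for all $t\geq0$, for some $h$ with $|h|\leq C_1\sigma$.
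\end{itemize}
\end{prop}

We refer to \cite{K1} for (i), and to \cite{K2} and \cite[Chapters 4 and 5]{vvv} for (ii) and (iii). Statement (iii) is the standard nonlinear consequence of (ii); see also \cite[Chapter 5]{henry}.

Let $\Sigma(w_1,w_2)=(w_2,w_1)$. The function $\one-\Sigma\Phi(-\xi)$ is the profile of a wave with speed $-c$, so $c=0$. We write $\Phi=(U,1-V)$, and we fix the shift and the factor by
$$U(0)=V(0),\qquad -\int_\R\Psi\cdot\Phi'\,d\xi=1.$$
By uniqueness,
\begin{equation}\label{symmetry}
\Phi(-\xi)=\one-\Sigma\Phi(\xi)\quad\hbox{and}\quad\Psi(-\xi)=\Sigma\Psi(\xi).
\end{equation}
By (ii), if $h\in\mathcal C$ and $\int_\R\Psi\cdot h=0$, then $\cL W_0=h$ has a solution with $\|W_0\|_{C^2}\leq C\|h\|$.

Next, set $\mu=\frac15\min\{k-1,\frac12\}$, $\zeta^0=(1,2k)$ and $\zeta^1=(2k,1)$. A direct computation gives
$$DF(\zero)\zeta^0=(1-k,-k)\leq-5\mu\zeta^0,\qquad DF(\one)\zeta^1=(-k,1-k)\leq-5\mu\zeta^1.$$
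Choose a smooth function $\zeta:\R\to[1,2k]^2$ equal to $\zeta^1$ on $(-\infty,-1]$ and to $\zeta^0$ on $[1,\infty)$. Then $\cL\zeta\leq-4\mu\zeta$ for large $|\xi|$. Since $\Phi'\ll\zero$, there is $K\geq1$ such that
\begin{equation}\label{key}
\cL\zeta+K\Phi'\leq-4\mu\zeta\quad\hbox{in }\R.
\end{equation}

We fix $\delta_*\in(0,U(0)-U(1))$ so small that, whenever $\|p-p_0\|\leq\delta_*$, we have $k_i>r_i>0$, the function $\delta_*\me^{-\mu t}\zeta^0$ is a super-solution, and $\one-\delta_*\me^{-\mu t}\zeta^1$ is a sub-solution. For such $p$ and for $\bar w\in\{\zero,\one\}$, every solution satisfies
\begin{equation}\label{basin}
\|w(0,\cdot)-\bar w\|\leq\delta_*\quad\Longrightarrow\quad\|w(t,\cdot)-\bar w\|\leq2k\delta_*\me^{-\mu t}\ \hbox{ for }t\geq0.
\end{equation}
Evaluating the first component at $\xi=a$, we also see that
\begin{equation}\label{position}
\Phi(\xi-a)\leq\Phi(\xi-b)+\delta_*\ \hbox{ for all }\xi\in\R\quad\Longrightarrow\quad a\leq b+1.
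\end{equation}
Finally, $\delta_0\in(0,\delta_*/4)$ denotes a constant depending only on $k$ and $N$. It is subject to finitely many smallness requirements, which appear in the proofs below.

\subsection{Super- and sub-solutions built on approximate waves}
Given $e\in\Sp$, $c\in\R$ and $W\in C^2(\R\times\R^N;\R^2)$, we define the residual
$$\mathcal R(\xi,x)=(e\partial_\xi+\nabla_x)^2W+c\,\partial_\xi W+F_{p(x)}(W).$$
We call $(W,c)$ an \emph{approximate wave with residual at most $\rho$} if
\begin{equation}\label{approx}
|c|+\|W-\Phi\|+\|\partial_\xi W-\Phi'\|\leq\delta_0\quad\hbox{and}\quad\|\mathcal R\|\leq\rho\leq\delta_0.
\end{equation}
The next lemma is our version of the construction in \cite[Section 3.2]{source}. It does not require $p$ to be periodic.

\begin{lem}\label{barrier}
Let $\|p-p_0\|\leq\delta_0$, let $(W,c)$ satisfy \eqref{approx}, let $w$ be a solution of \eqref{eq:coop}, and let $a\in\R$. If $w(0,x)\leq\Phi(x\cdot e-a)+\delta_0$ in $\R^N$, then
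$$w(t,x)\leq\Phi\big(x\cdot e-a-1-(c+K\rho/\mu)t\big)+\delta_*/2\quad\hbox{for }t\geq0,\ x\in\R^N.$$
If $w(0,x)\geq\Phi(x\cdot e-a)-\delta_0$ in $\R^N$, then
$$w(t,x)\geq\Phi\big(x\cdot e-a+1-(c-K\rho/\mu)t\big)-\delta_*/2\quad\hbox{for }t\geq0,\ x\in\R^N.$$
\end{lem}

\begin{proof}
Set $q(t)=2\delta_0\me^{-\mu t}+\rho/\mu$ and $b(t)=K\int_0^tq$. Thus $q'+\mu q=\rho$ and $q\leq C\delta_0$. Define
$$w^+(t,x)=W(\xi,x)+q(t)\zeta(\xi),\qquad\xi=x\cdot e-a-ct-b(t).$$
Then
$$\mathcal N[w^+]=-\mathcal R-Kq\,\partial_\xi W+q'\zeta-q(c+Kq)\zeta'-q\zeta''-\big(F_p(W+q\zeta)-F_p(W)\big).$$
The last bracket equals $q\,(DF(\Phi)\zeta+O(\delta_0))$. By \eqref{key} and $\zeta\geq\one$, we obtain for small $\delta_0$
$$\mathcal N[w^+]\geq-\rho+q'\zeta+q\big(-K\Phi'-\cL\zeta-C\delta_0\big)\geq(q'+\mu q-\rho)\zeta=\zero.$$
Since $w^+(0,x)\geq\Phi(x\cdot e-a)+\delta_0$, the comparison principle gives $w\leq w^+\leq\Phi(\xi)+C\delta_0$. For small $\delta_0$, we have $C\delta_0\leq\delta_*/2$ and $b(t)\leq1+K\rho t/\mu$. This proves the first estimate. The second one follows in the same way from the sub-solution $W(\xi,x)-q\zeta(\xi)$ with $\xi=x\cdot e-a-ct+b(t)$.
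\end{proof}

\subsection{Existence of pulsating waves in nearly homogeneous habitats}
We need pulsating waves in all directions, including those in which the speed vanishes. The purpose of this subsection is to prove the following result.

\begin{prop}\label{existence}
There exists $\kappa_0\in(0,\delta_0]$ such that every smooth $\ell\Z^N$-periodic $p$ with
\begin{equation}\label{small}
\ell+\|p-p_0\|\leq\kappa_0
\end{equation}
is an admissible habitat. For fixed $\ell$, the speed $c^*(e)$ depends continuously on $(p,e)$, with the supremum norm on $p$. Furthermore, if $(W,c)$ is an approximate wave in the direction $e$ with residual at most $\rho$, then
\begin{equation}\label{speed-est}
|c^*(e)-c|\leq K\rho/\mu.
\end{equation}
\end{prop}

Fix $e\in\Sp$. For $a\in\R$, let $w^a$ be the solution of \eqref{eq:coop} with initial datum $\Phi(x\cdot e-a)$. It is nondecreasing in $a$, and
\begin{equation}\label{equivariance}
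w^{a+z\cdot e}(t,x+z)=w^a(t,x)\quad\hbox{for }z\in\ell\Z^N.
\end{equation}
The reaction term is bounded, so Duhamel's formula gives $\|\nabla w^a\|\leq C$ on $[0,\infty)\times\R^N$. We first show that these solutions keep the shape of $\Phi$.

\begin{lem}\label{shape}
If \eqref{small} holds with $\kappa_0$ small enough, then there is a continuous piecewise linear function $X$, with $X(0)=0$ and $|X'|\leq\delta_0$, such that
$$|w^a(t,x)-\Phi(x\cdot e-a-X(t))|\leq\delta_0\quad\hbox{for all }a\in\R,\ t\geq0,\ x\in\R^N.$$
\end{lem}

\begin{proof}
Let $x\cdot e=x'\cdot e$, and pick $z\in\ell\Z^N$ within distance $\sqrt N\ell$ of $x'-x+\sqrt N\ell e$. Then $z\cdot e\geq0$ and $|x+z-x'|\leq2\sqrt N\ell$. By \eqref{equivariance},
$$w^0(t,x')\leq w^0(t,x+z)+C\ell\leq w^0(t,x)+C\ell.$$
Exchanging $x$ and $x'$, we find that $|w^0(t,x)-w^0(t,(x\cdot e)e)|\leq C\ell$ for all $t$ and $x$.

Fix $T\geq1$ with $C_1\me^{-\omega T}\leq1/2$, and let $\sigma\in(0,\sigma_1]$. We construct inductively numbers $X_j$, with $X_0=0$, such that
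\begin{equation}\label{induction}
|w^0(jT,x)-\Phi(x\cdot e-X_j)|\leq\sigma\quad\hbox{in }\R^N.
\end{equation}
Assume \eqref{induction} for some $j$. Let $\tilde w$ solve the one-dimensional homogeneous system with initial datum $\xi\mapsto w^0(jT,\xi e)$. Proposition \ref{known} (iii) provides $X_{j+1}$ such that
$$|X_{j+1}-X_j|\leq C_1\sigma\quad\hbox{and}\quad\|\tilde w(t,\cdot)-\Phi(\cdot-X_{j+1})\|\leq C_1\sigma\me^{-\omega t}.$$
By Gronwall's inequality,
$$|w^0(jT+t,x)-\tilde w(t,x\cdot e)|\leq C(\ell+\|p-p_0\|)\leq\sigma/2\quad\hbox{for }0\leq t\leq T,$$
provided that $\kappa_0$ is small in terms of $\sigma$. This gives \eqref{induction} for $j+1$. Let $X$ interpolate linearly the values $X(jT)=X_j$. Then $|X'|\leq C\sigma$ and $|w^0(t,x)-\Phi(x\cdot e-X(t))|\leq C\sigma$.

For general $a$, choose $z^\pm\in\ell\Z^N$ with $a-\ell\leq z^-\cdot e\leq a\leq z^+\cdot e\leq a+\ell$. Then $w^0(t,x-z^-)\leq w^a(t,x)\leq w^0(t,x-z^+)$, so the required estimate holds with $C(\sigma+\ell)$ on the right-hand side. It remains to take $\sigma$, and then $\kappa_0$, small.
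\end{proof}

The next lemma shows that a perturbation of size $\delta_0$ displaces the front by a bounded amount, uniformly in time.

\begin{lem}\label{tails}
Under the assumptions of Lemma {\rm\ref{shape}}, every solution $w$ satisfies, for all $t\geq0$,
$$\begin{array}{lll}
w(0,x)\leq\Phi(x\cdot e-a)+\delta_0\ \hbox{ in }\R^N&\Longrightarrow& w(t,x)\leq\Phi(x\cdot e-a-X(t)-1)+\delta_*/2,\vspace{4pt}\\
w(0,x)\geq\Phi(x\cdot e-a)-\delta_0\ \hbox{ in }\R^N&\Longrightarrow& w(t,x)\geq\Phi(x\cdot e-a-X(t)+1)-\delta_*/2.
\end{array}$$
\end{lem}

\begin{proof}
The function $\partial_aw^a$ solves the cooperative linear system $\partial_ty=\Delta y+DF_p(w^a)y$, with initial datum $-\Phi'(x\cdot e-a)$. Set $\theta=\mu/K$ and
$$\underline y(t,x)=-\me^{-\mu t}(\Phi'+\theta\zeta)(x\cdot e-a-X(t)).$$
By Lemma \ref{shape}, the identity $\cL\Phi'=0$ and \eqref{key},
$$\partial_t\underline y-\Delta\underline y-DF_p(w^a)\underline y=\me^{-\mu t}\big[\theta(K\Phi'+\cL\zeta+\mu\zeta)+O(\delta_0)\big]\leq\zero$$
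for small $\delta_0$. Hence $\partial_aw^a\geq\underline y$ for every $a\in\R$.

Now let $q(t)=\delta_0\me^{-2\mu t}$ and $b(t)=a+K\delta_0(1-\me^{-\mu t})/\mu$, so that $b'\me^{-\mu t}=Kq$. Define
$$w^+(t,x)=w^{b(t)}(t,x)+q(t)\zeta(\xi),\qquad\xi=x\cdot e-b(t)-X(t).$$
Using the lower bound on $\partial_aw^a$ at $a=b(t)$, we get
\begin{align*}
\mathcal N[w^+]&=b'\,\partial_aw^a\big|_{a=b(t)}+q\big[-2\mu\zeta-\cL\zeta+O(\delta_0)\big]\\
&\geq q\big[-K\Phi'-\cL\zeta-3\mu\zeta-C\delta_0\big]\geq q\,(\mu\zeta-C\delta_0)\geq\zero.
\end{align*}
Therefore $w\leq w^+\leq\Phi(\xi)+(2k+1)\delta_0$. Since $b\leq a+1$ for small $\delta_0$, the first implication follows. For the second one, replace $b-a$ and $q$ by their opposites.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{existence}}]
{\bf Step 1: definition of the speed.}
We argue as for a rotation number. By Lemma \ref{shape}, we may apply Lemma \ref{tails} to $w^0(\tau+\cdot,\cdot)$ with $a=X(\tau)$. Together with Lemma \ref{shape} at time $\tau+t$ and \eqref{position}, this yields
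$$|X(\tau+t)-X(\tau)-X(t)|\leq2\quad\hbox{for }\tau,t\geq0.$$
Thus $X+2$ is subadditive and $X-2$ is superadditive. Consequently, $c^*=\lim_{t\to\infty}X(t)/t$ exists, and
\begin{equation}\label{deviation}
|X(t)-c^*t|\leq2\quad\hbox{for }t\geq0.
\end{equation}
Applying Lemma \ref{barrier} to $w^0$ and using \eqref{position}, we get $|X(t)-ct|\leq K\rho t/\mu+2$. This proves \eqref{speed-est}.

Let $(p_j,e_j)\to(p,e)$ with the same period, and let $w_j^0$, $X_j$, $c_j^*$ be the corresponding objects. For fixed $t>0$, we have $w^0_j(t,\cdot)\to w^0(t,\cdot)$ locally uniformly. Evaluating at $x=X(t)e$, we obtain $|U(X(t)e\cdot e_j-X_j(t))-U(0)|\leq3\delta_0$ for large $j$. As $\delta_0$ is small, this gives $|X(t)e\cdot e_j-X_j(t)|\leq1$. By \eqref{deviation}, $\limsup_j|c_j^*-c^*|\leq5/t$. Since $t$ is arbitrary, $c^*$ is continuous.

{\bf Step 2: existence of a wave.}
Let $Q_t$ be the solution operator of \eqref{eq:coop}. It preserves order and is continuous for locally uniform convergence. Following a standard device for order-preserving maps (see \cite{gg}), we set, componentwise,
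$$v_a^\tau(x)=\sup_{t\geq\tau}w^{a-c^*t}(t,x),\qquad v_a=\lim_{\tau\to\infty}v_a^\tau.$$
These functions are uniformly Lipschitz in $x$, so the limit is locally uniform. By Lemma \ref{shape} and \eqref{deviation},
$$\Phi(x\cdot e-a+2)-\delta_0\leq v_a(x)\leq\Phi(x\cdot e-a-2)+\delta_0.$$
For $t\geq\tau$ and $h\geq0$, we have $w^{a-c^*t}(t+h,\cdot)\leq Q_h[v_a^\tau]$. Letting $t\to\infty$ and then $\tau\to\infty$ gives $v_{a+c^*h}\leq Q_h[v_a]$. It follows that $Q_t[v_{a-c^*t}]$ is nondecreasing in $t$. By the gradient estimate, it converges locally uniformly to a function $\hat v_a$, and
$$Q_h[\hat v_a]=\hat v_{a+c^*h}\quad\hbox{for }h\geq0.$$
The family $\hat v_a$ is nondecreasing in $a$, and $\hat v_{a+z\cdot e}(x+z)=\hat v_a(x)$ for $z\in\ell\Z^N$. Lemma \ref{tails} and \eqref{deviation} give
$$\Phi(x\cdot e-a+2)-\delta_0\leq\hat v_a(x)\leq\Phi(x\cdot e-a-5)+\delta_*/2.$$
As $a\to-\infty$ and $a\to+\infty$, the function $\hat v_a$ thus converges locally uniformly to steady states within distance $\delta_*$ of $\zero$ and $\one$, respectively. By \eqref{basin}, these steady states are $\zero$ and $\one$.

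Put $\varphi(\xi,x)=\hat v_{x\cdot e-\xi}(x)$. This function is periodic in $x$, and it tends to $\one$ as $\xi\to-\infty$ and to $\zero$ as $\xi\to+\infty$, uniformly in $x$. Moreover, $\varphi(x\cdot e-c^*t,x)=\hat v_{c^*t}(x)$ is an entire solution. It is therefore a pulsating wave with speed $c^*$.

{\bf Step 3: uniqueness of the speed.}
Consider any pulsating wave in the direction $e$, with speed $c$. At $t=0$, it lies between $\Phi(x\cdot e+a)-\delta_0$ and $\Phi(x\cdot e-a)+\delta_0$ for some large $a$. If $c\neq c^*$, then Lemma \ref{tails} and \eqref{deviation} are violated at $x=(c+c^*)te/2$ for large $t$. Hence (B2) holds.

{\bf Step 4: instability of coexistence states.}
Suppose that (B1) fails for some sequences $p_j\to p_0$ and $\ell_j\to0$, and let $w_j$ be corresponding steady states that are not linearly unstable. Their gradients are bounded, so a subsequence converges uniformly to a constant $\alpha$. Integration over a periodicity cell gives $F(\alpha)=\zero$. By \eqref{basin}, $\alpha\notin\{\zero,\one\}$. If $\alpha=(0,1)$, then the first component of $w_j$ is periodic and strictly superharmonic for large $j$, which is impossible. Thus $\alpha=(1,k)/(1+k)$, and $DF(\alpha)\one=\frac{k-1}{k+1}\one$. For large $j$, we obtain $(\Delta+DF_{p_j}(w_j))\one\gg\zero$. The periodic principal eigenvalue of this irreducible cooperative operator is then positive, a contradiction. So (B1) holds after decreasing $\kappa_0$.
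\end{proof}

\section{Proof of Theorem \ref{th:one}}
\subsection{Expansion of the wave speed when $L$ is small}
It is convenient to label a Fourier mode by the inversion of its wave vector. For $\eta\in\R^N\setminus\{0\}$, we set
$$\chi_\eta(x)=\exp\big(\mi\,\eta\cdot x/|\eta|^2\big).$$
Let $\Xi\subset\Q^N\setminus\{0\}$ be a finite set with $\Xi\cap(-\Xi)=\emptyset$, and let $P_\eta\in\C^4$ for $\eta\in\Xi$. We consider
\begin{equation}\label{habitat}
p=p_0+\eps\tilde p,\qquad\tilde p(x)=2\re\sum_{\eta\in\Xi}P_\eta\,\chi_{L\eta}(x).
\end{equation}
This function is periodic with $\ell=2\pi\nu L$, where the integer $\nu$ depends only on $\Xi$.

Fix an integer $n\geq1$. For $P\in\C^4$ and $a,b\in\R$, define
\begin{equation}\label{def-Pi}
\begin{aligned}
Z&=Z_P(a,b)=\sum_{j=0}^n(2\mi a\partial_\xi+b\cL)^j\big[F_P(\Phi)\big],\\
\Pi_P(a,b)&=\re\int_\R\Psi\cdot\Big(DF_{\bar P}(\Phi)Z+\frac b2D^2F[Z,\bar Z]\Big)d\xi.
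\end{aligned}
\end{equation}
Here $D^2F$ is the constant Hessian of $F$, extended as a complex bilinear map, and the dot product involves no conjugation. The integral converges because all derivatives of $\Phi$ are bounded and $\Psi$ is integrable. Thus $\Pi_P$ is a real polynomial in $(a,b)$, and
\begin{equation}\label{def-J}
\Pi_P(a,0)=\sum_{m=0}^n2^mJ_m(P)a^m,\qquad J_m(P)=\re\Big(\mi^m\int_\R\Psi\cdot DF_{\bar P}(\Phi)\,\partial_\xi^m\big[F_P(\Phi)\big]d\xi\Big).
\end{equation}

\begin{prop}\label{expansion}
Fix $\Xi$, $n$ and $A_*>0$. There exist $\eps_*,L_*,M>0$ such that, if $0<\eps\leq\eps_*$, $0<L\leq L_*$ and $|P_\eta|\leq A_*$ for all $\eta\in\Xi$, then the habitat \eqref{habitat} satisfies \eqref{small}, and the following holds. For each $e\in\Sp$, there is an approximate wave with speed
\begin{equation}\label{formula}
c(e)=2\eps^2L^2\sum_{\eta\in\Xi}|\eta|^2\,\Pi_{P_\eta}\big(L\eta\cdot e,\,L^2|\eta|^2\big)
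\end{equation}
and residual at most $M(\eps L^{n+1}+\eps^3L^4)$. Moreover,
\begin{equation}\label{error}
|c^*(e)-c(e)|\leq M\big(\eps L^{n+1}+\eps^3L^4\big).
\end{equation}
\end{prop}

\begin{proof}
Let $\eps,L\leq1$. All functions below are finite sums of terms $h(\xi)$ and $h(\xi)\chi_{L\eta}(x)$, where $\eta$ ranges over a finite set depending only on $\Xi$. We say that such a sum is $O(L^j)$ if each coefficient $h$, and each of its derivatives, is bounded by a constant times $L^j$, uniformly in $e$ and in the amplitudes $P_\eta$.

Put $\mathcal A=(e\partial_\xi+\nabla_x)^2+DF(\Phi)$ and $T_\eta=2\mi(\eta\cdot e)\partial_\xi+|\eta|^2\cL$. A direct computation gives
$$\mathcal A(h\chi_\eta)=-|\eta|^{-2}(h-T_\eta h)\chi_\eta.$$
On sums with no $x$-independent term, we define a linear map $\mathcal G$ by
$$\mathcal G(h\chi_\eta)=|\eta|^2\Big(\sum_{j=0}^nT_\eta^jh\Big)\chi_\eta,\quad\hbox{so that}\quad\mathcal A\mathcal G(h\chi_\eta)+h\chi_\eta=(T_\eta^{n+1}h)\chi_\eta.$$
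This map sends real functions to real functions. Since the modes that occur are of the form $\chi_{L\eta}$,
\begin{equation}\label{inverse}
H=O(L^j)\quad\Longrightarrow\quad\mathcal GH=O(L^{j+2})\ \hbox{ and }\ \mathcal A\mathcal GH+H=O(L^{j+n+1}).
\end{equation}

The first corrector is
$$W_1=\mathcal G\big[F_{\tilde p}(\Phi)\big]=2\re\sum_{\eta\in\Xi}L^2|\eta|^2Z_{P_\eta}\big(L\eta\cdot e,L^2|\eta|^2\big)\chi_{L\eta}=O(L^2).$$
Let
$$H=DF_{\tilde p}(\Phi)W_1+\tfrac12D^2F[W_1,W_1]=O(L^2),$$
let $H_0(\xi)$ be the mean of $H$ with respect to $x$, and put $c_2=\int_\R\Psi\cdot H_0=O(L^2)$. The product $\chi_{L\eta}\chi_{L\eta'}$ is constant only when $\eta'=-\eta$. Since $\Xi\cap(-\Xi)=\emptyset$, it follows from \eqref{def-Pi} that $\eps^2c_2$ is the number $c(e)$ in \eqref{formula}.

By the normalization of $\Psi$, we have $\int_\R\Psi\cdot(H_0+c_2\Phi')=0$. Hence there is a function $W_0(\xi)$ with
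$$\cL W_0+H_0+c_2\Phi'=0,\qquad W_0=O(L^2),$$
the higher derivatives being estimated from the equation. The functions $H-H_0$ and $DF_{\tilde p}(\Phi)W_0$ have zero mean in $x$. We may therefore define
$$W_2=\mathcal G[H-H_0]=O(L^4),\qquad W_3=\mathcal G\big[DF_{\tilde p}(\Phi)W_0\big]=O(L^4),$$
and
$$W=\Phi+\hat W,\qquad\hat W=\eps W_1+\eps^2(W_0+W_2)+\eps^3W_3=O(\eps L^2).$$

Since $F_p$ is quadratic and $\Phi''+F(\Phi)=0$, the residual of $(W,\eps^2c_2)$ is exactly
$$\mathcal R=\mathcal A\hat W+\tfrac12D^2F[\hat W,\hat W]+\eps F_{\tilde p}(\Phi)+\eps DF_{\tilde p}(\Phi)\hat W+\tfrac\eps2D^2F_{\tilde p}[\hat W,\hat W]+\eps^2c_2(\Phi'+\partial_\xi\hat W).$$
Collecting terms, we find
\begin{align*}
\mathcal R={}&\eps\big(\mathcal AW_1+F_{\tilde p}(\Phi)\big)+\eps^2\big(\mathcal AW_2+H-H_0\big)+\eps^2\big(\cL W_0+H_0+c_2\Phi'\big)\\
&+\eps^3\big(\mathcal AW_3+DF_{\tilde p}(\Phi)W_0\big)+O(\eps^3L^4).
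\end{align*}
The third bracket vanishes, and the other three are $O(L^{n+1})$ by \eqref{inverse}. For small $\eps_*$ and $L_*$, both \eqref{approx} and \eqref{small} hold. Then \eqref{error} follows from \eqref{speed-est}, after increasing $M$.
\end{proof}

\subsection{The sign of the leading term}
\begin{proof}[Proof of Theorem {\rm\ref{th:one}}]
The habitat \eqref{example} is of the form \eqref{habitat}, with $\Xi=\{1\}$ and amplitude $P=\frac12(1,-1,\mi,-\mi)$. It is thus admissible for small $\eps$ and $L$. If $(u_1,u_2)(t,x)$ is a solution, then so is $(u_2,u_1)(t,x+\pi L)$. This transformation maps a wave in the direction $1$ with speed $c$ to a wave in the direction $-1$ with speed $-c$. Hence $c^*(-1)=-c^*(1)$.

Proposition \ref{expansion} with $n=3$ gives
$$c^*(\pm1)=2\eps^2L^2\big(J_0(P)\pm2LJ_1(P)\big)+O(\eps L^4).$$
Taking half the difference, we obtain \eqref{est:one} with $\Gamma_k=4J_1(P)$.

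To compute this constant, write $F_P=\frac12(A-\mi B)$, where
$$A(w)=\big(w_1(1-w_1),\,w_2(1-w_2)\big),\qquad B(w)=w_1(1-w_2)\one.$$
By \eqref{def-J}, $\Gamma_k=\int_\R\Psi\cdot(DA\,DB-DB\,DA)\Phi'\,d\xi$, with the matrices evaluated at $\Phi=(U,1-V)$. We have
$$DA=\begin{pmatrix}1-2U&0\\0&2V-1\end{pmatrix},\qquad DB=\begin{pmatrix}V&-U\\V&-U\end{pmatrix},$$
so that
$$DA\,DB-DB\,DA=-2(1-U-V)\begin{pmatrix}0&U\\V&0\end{pmatrix}.$$
Therefore
\begin{equation}\label{Gamma}
\Gamma_k=2\int_\R(1-U-V)\big(\psi_1UV'-\psi_2VU'\big)d\xi.
\end{equation}
The function $z=1-U-V$ vanishes at $\pm\infty$ and satisfies $-z''+(U+V)z=2(k-1)UV>0$. By the maximum principle, $z>0$. Since $U'<0<V'$ and $\Psi\gg\zero$, we conclude that $\Gamma_k>0$. The value of $\Gamma_5$ is computed in the appendix.
\end{proof}

\section{Proof of Theorem \ref{th:all}}
Formula \eqref{formula} is additive over the modes. We shall superpose modes so as to produce a prescribed spherical harmonic in $e$ and cancel all other terms. This requires two facts: modes can be given weights of either sign, and the coefficients $J_m$ do not vanish.

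\subsection{Two properties of the polynomials $\Pi_P$}
\begin{lem}\label{weights}
For $P=(P_1,P_2,P_3,P_4)\in\C^4$, put $P^\sharp=(\bar P_2,\bar P_1,\bar P_4,\bar P_3)$. For $\lambda\in\R$, put $P[\lambda]=\sqrt\lambda\,P$ if $\lambda\geq0$, and $P[\lambda]=\sqrt{-\lambda}\,P^\sharp$ if $\lambda<0$. Then $P[\lambda]$ is continuous in $\lambda$, and $\Pi_{P[\lambda]}=\lambda\Pi_P$.
\end{lem}

\begin{proof}
Continuity is clear, and $\Pi_{tP}=t^2\Pi_P$ for real $t$. It remains to show that $\Pi_{P^\sharp}=-\Pi_P$. The definition of $F_P$ gives
$$F_{P^\sharp}(\one-\Sigma w)=-\Sigma F_{\bar P}(w),$$
and $p_0^\sharp=p_0$. Let $(\mathcal Sh)(\xi)=\Sigma h(-\xi)$. Differentiating the above identity and using \eqref{symmetry}, we obtain
\begin{gather*}
F_{P^\sharp}(\Phi)=-\mathcal S\big[F_{\bar P}(\Phi)\big],\qquad DF_{P^\sharp}(\Phi)\,\mathcal Sh=\mathcal S\big[DF_{\bar P}(\Phi)h\big],\\
D^2F[\mathcal Sh,\mathcal Sg]=-\mathcal SD^2F[h,g],\qquad\int_\R\Psi\cdot\mathcal Sh=\int_\R\Psi\cdot h.
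\end{gather*}
In particular, $\mathcal S$ commutes with $\cL$. It also anticommutes with $\partial_\xi$. Hence $Z_{P^\sharp}=-\mathcal S\bar Z$, where $Z=Z_P$. Substituting in \eqref{def-Pi}, we get
$$\Pi_{P^\sharp}(a,b)=-\re\int_\R\Psi\cdot\Big(DF_P(\Phi)\bar Z+\frac b2D^2F[\bar Z,Z]\Big)d\xi=-\Pi_P(a,b).\qedhere$$
\end{proof}

\begin{lem}\label{nonzero}
For all $k>1$ outside a countable set that does not contain $5$, the following holds: for every integer $m\geq0$, there is $P^m\in\C^4$ with $J_m(P^m)\neq0$.
\end{lem}

\begin{proof}
Let $P'=(1,0,0,0)$ and $P''=(0,0,0,1)$. Then $F_{P'}(w)=(w_1(1-w_1),0)$ and $F_{P''}(w)=(0,w_1(1-w_2))$. We have $DF_{P'}(\Phi)\partial_\xi^m[F_{P''}(\Phi)]=\zero$, and hence
$$J_m(P'\pm\mi^mP'')=J_m(P')+J_m(P'')\pm I_m(k),$$
where
\begin{equation}\label{def-I}
I_m(k)=\int_\R\Psi\cdot DF_{P''}(\Phi)\,\partial_\xi^m\big[F_{P'}(\Phi)\big]d\xi=\int_\R\psi_2V\,\partial_\xi^m\big(U(1-U)\big)d\xi.
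\end{equation}
If $I_m(k)\neq0$, one of the two choices of sign gives a suitable $P^m$. We prove in the appendix that each $I_m$ is real analytic on $(1,\infty)$ and that $I_m(5)\neq0$. Thus each $I_m$ has at most countably many zeros, and the lemma follows.
\end{proof}

\subsection{Realization of prescribed speeds}
For an integer $m_0\geq0$, let $\mathcal H$ be the space of restrictions to $\Sp$ of real polynomials of degree at most $m_0$. Each $Y\in\mathcal H$ is a sum $Y=\sum_{m=0}^{m_0}Y_m$, where $Y_m$ is a homogeneous harmonic polynomial of degree $m$ that depends linearly on $Y$. This includes the case $N=1$, where $Y_m=0$ for $m\geq2$.

\begin{prop}\label{realization}
Let $k$ be as in Lemma {\rm\ref{nonzero}}, let $\mathcal B\subset\mathcal H$ be bounded, and set $\Lambda=L^{-(3m_0+4)}$. There is $C>0$ such that, for all small $L>0$ and all $Y\in\mathcal B$, there exists a habitat $p_Y$ of the form \eqref{habitat} with the following properties:
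\begin{itemize}
\item[{\rm (i)}] $p_Y$ satisfies \eqref{small} and $\|p_Y-p_0\|\leq CL$; it depends continuously on $Y$, and its period does not depend on $Y$;
\item[{\rm (ii)}] for each $e\in\Sp$, there is an approximate wave with speed $Y(e)/\Lambda$ and residual at most $CL/\Lambda$;
\item[{\rm (iii)}] its wave speed satisfies $|\Lambda c^*(e)-Y(e)|\leq CL$ for all $e\in\Sp$.
\end{itemize}
\end{prop}

\begin{proof}
Take $n=2m_0+3$. By \eqref{def-Pi}, the function $\eta\mapsto\Pi_P(L\eta\cdot e,L^2|\eta|^2)$ is a polynomial of degree at most $4n+2$. Choose pairwise disjoint sets $\Xi_0,\dots,\Xi_{m_0}\subset(\Q\cap(0,\infty))^N$, each a Cartesian product of $N$ sets of $4n+3$ points. Let $\Xi$ be their union, so that $\Xi\cap(-\Xi)=\emptyset$.

A polynomial of degree at most $4n+2$ that vanishes on $\Xi_m$ is zero. The evaluations at points of $\Xi_m$ therefore span the dual of the space of such polynomials. Hence there are real numbers $\lambda_\eta$, $\eta\in\Xi_m$, independent of $L$ and linear in $Y$, such that
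\begin{equation}\label{quadrature}
\sum_{\eta\in\Xi_m}\lambda_\eta|\eta|^2g(\eta)=\big(Y_m(\partial)g\big)(0)\quad\hbox{whenever }\deg g\leq4n+2.
\end{equation}
We recall two elementary identities for the pairing on the right-hand side, known as the Fischer product. For every polynomial $g$ and every integer $j\geq0$,
$$Y_m(\partial)\big[|\eta|^2g\big](0)=\big((\Delta Y_m)(\partial)g\big)(0)=0,\qquad Y_m(\partial)\big[(\eta\cdot e)^j\big](0)=\delta_{jm}\,m!\,Y_m(e).$$
The polynomials $\Pi_{P^m}(L\eta\cdot e,L^2|\eta|^2)$ and $\Pi_{P^m}(L\eta\cdot e,0)$ differ by a multiple of $|\eta|^2$. So \eqref{quadrature} and \eqref{def-J} give the exact identity
\begin{equation}\label{exact}
2\sum_{\eta\in\Xi_m}\lambda_\eta|\eta|^2\,\Pi_{P^m}\big(L\eta\cdot e,L^2|\eta|^2\big)=\alpha_mL^mY_m(e),\qquad\alpha_m:=2^{m+1}m!\,J_m(P^m)\neq0.
\end{equation}

We now define $p_Y$ by \eqref{habitat}, with
$$\eps=L^{m_0+1}\qquad\hbox{and}\qquad P_\eta=P^m\big[\lambda_\eta L^{m_0-m}/\alpha_m\big]\quad\hbox{for }\eta\in\Xi_m.$$
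These amplitudes are continuous in $Y$, and bounded uniformly for $L\leq1$ and $Y\in\mathcal B$. By Lemma \ref{weights} and \eqref{exact}, the speed \eqref{formula} is
$$c(e)=\eps^2L^2\sum_{m=0}^{m_0}L^{m_0}Y_m(e)=Y(e)/\Lambda.$$
Moreover,
$$\eps L^{n+1}+\eps^3L^4=L^{3m_0+5}+L^{3m_0+7}\leq2L/\Lambda.$$
All three statements now follow from Proposition \ref{expansion}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:all}}]
Choose $k$ as in Lemma \ref{nonzero} with $|k-k_0|\leq\delta/2$. Write $E=\{e^1,\dots,e^d\}$, and choose polynomials $Y^1,\dots,Y^d$ with $Y^i(e^j)=\delta_{ij}$. Approximating $\gamma$ by a polynomial and correcting its values on $E$ by means of the $Y^i$, we find a polynomial $Y^0$ with $Y^0=\gamma$ on $E$ and $|Y^0-\gamma|\leq\delta/3$ on $\Sp$. Let $\tau>0$ satisfy $\tau\sum_{i=1}^d\max_{\Sp}|Y^i|\leq\delta/3$, and put
$$Y_\theta=Y^0+\sum_{i=1}^d\theta_iY^i\quad\hbox{for }\theta\in[-\tau,\tau]^d.$$
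We apply Proposition \ref{realization} to this bounded family, with $L$ so small that $CL\leq\min\{\tau,\delta/3\}$. Let $c^*_\theta$ be the speed function of $p_{Y_\theta}$. The map
$$\theta\mapsto\big(Y_\theta(e^i)-\Lambda c^*_\theta(e^i)\big)_{1\leq i\leq d}$$
sends $[-\tau,\tau]^d$ into itself, and it is continuous by Proposition \ref{existence}. By Brouwer's theorem, it has a fixed point $\theta$. Since $Y_\theta(e^i)=\gamma(e^i)+\theta_i$, we obtain $\Lambda c^*_\theta=\gamma$ on $E$. We also have $|\Lambda c^*_\theta-\gamma|\leq\delta$ on $\Sp$.

Finally, set $p(x)=\Lambda^2p_{Y_\theta}(\Lambda x)$. The transformation $u\mapsto u(\Lambda^2t,\Lambda x)$ maps the solutions for $p_{Y_\theta}$ onto those for $p$. It preserves admissibility and multiplies all speeds by $\Lambda$. Thus $p$ has all the required properties. For $N=1$, the last assertion on the pairs of speeds follows by taking $E=\{-1,1\}$.
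\end{proof}

\section{Proof of Theorem \ref{th:toom}}
Take $k=5$, $m_0=3$ and $Y(e)=\re(e_1+\mi e_2)^3$, where $e_1,e_2$ are the first two coordinates of $e$. Let $e^1,e^2,e^3$ be the unit vectors in the $(x_1,x_2)$-plane with polar angles $\pi/3$, $\pi$ and $5\pi/3$. Then
$$Y(e^j)=-1,\qquad Y(-e^j)=1,\qquad e^1+e^2+e^3=0.$$
In particular, for every $x\in\R^N$, there is an index $j$ with $x\cdot e^j\geq0$.

Let $p=p_Y$ be given by Proposition \ref{realization}. Replacing $p$ by $\hat p$ changes the residual of an approximate wave by at most $C\|\hat p-p\|$. We fix $L$ small, and then $\rho_0$ small. For every $\hat p$ with $\|\hat p-p\|\leq\rho_0$, we then have $\|\hat p-p_0\|\leq\delta_0$, and the six directions $\pm e^j$ carry approximate waves with speeds $\mp1/\Lambda$ and residual at most $\rho$, where $K\rho/\mu\leq1/(2\Lambda)$.

Choose $a_0>0$ such that $\Phi(a_0)\leq\delta_0$ and $\Phi(-a_0)\geq\one-\delta_0$. Let $w$ solve \eqref{eq:coop} with coefficients $\hat p$, and suppose that $w(0,\cdot)=\zero$ outside a ball of radius $R$ centered at $x_0$. Then, for each $j$,
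$$w(0,x)\leq\Phi\big((x-x_0)\cdot e^j-R-a_0\big)+\delta_0.$$
Lemma \ref{barrier} yields
$$w(t,x)\leq\min_{j=1,2,3}\Phi\Big((x-x_0)\cdot e^j-R-a_0-1+\frac t{2\Lambda}\Big)+\frac{\delta_*}2.$$
For each $x$, we select $j$ with $(x-x_0)\cdot e^j\geq0$. At the time $t_R=2\Lambda(R+2a_0+1)$, this gives $w(t_R,\cdot)\leq\Phi(a_0)+\delta_*/2\leq\delta_*$ in $\R^N$. By \eqref{basin},
$$\|w(t,\cdot)\|\leq2k\delta_*\me^{-\mu(t-t_R)}\quad\hbox{for }t\geq t_R.$$

Suppose now that $w(0,\cdot)=\one$ outside the ball. The second part of Lemma \ref{barrier}, applied in the directions $-e^j$, gives
$$w(t,x)\geq\max_{j=1,2,3}\Phi\Big(-(x-x_0)\cdot e^j+R+a_0+1-\frac t{2\Lambda}\Big)-\frac{\delta_*}2.$$
Thus $w(t_R,\cdot)\geq\one-\delta_*$, and \eqref{basin} applies again. In both cases, the estimate of the theorem is trivial for $t\leq t_R$ when $C$ is large. This completes the proof.\qed

\section{Appendix}
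We prove the two properties of the integrals \eqref{def-I} used in Lemma \ref{nonzero}, and we compute $\Gamma_5$. Write $D=d/d\xi$ and
$$s(\xi)=\frac1{1+\me^\xi},\qquad y=s(1-s)=-Ds.$$

\begin{lem}\label{explicit}
For $k=5$, we have
$$U=s^2,\qquad V=(1-s)^2,\qquad\Psi=\frac{15}{19}\,y\,(5-2s,\ 3+2s),\qquad\Gamma_5=\frac{10}{57}.$$
\end{lem}

\begin{proof}
The profile is of the type found in \cite{M3}, and it is checked directly:
$$D^2(s^2)=2s^2(1-s)(2-3s)=-U(1-U-5V).$$
The equation for $V$ follows by changing $\xi$ into $-\xi$, which exchanges $s$ and $1-s$. The first adjoint equation is $\psi_1''+(1-2U-5V)\psi_1+5V\psi_2=0$. For the pair $y\,(5-2s,3+2s)$, its three terms are $y$ times
$$5-38s+60s^2-24s^3,\qquad-20+58s-55s^2+14s^3,\qquad15-20s-5s^2+10s^3,$$
and these add up to zero. The second adjoint equation follows by the same symmetry.

Next, $-\Phi'=2y\,(s,1-s)$ and $s(5-2s)+(1-s)(3+2s)=3+4y$. We also have $y\,d\xi=-ds$. The normalizing integral is thus $2\int_0^1y(3+4y)\,ds=19/15$, which gives the stated factor. Finally, $1-U-V=2y$, and \eqref{Gamma} becomes
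$$\Gamma_5=\frac{120}{19}\int_0^1y^3(3+4y)\,ds=\frac{120}{19}\Big(\frac3{140}+\frac4{630}\Big)=\frac{10}{57}.\qedhere$$
\end{proof}

\begin{lem}\label{bernoulli}
For every integer $m\geq0$, we have $I_m(5)\neq0$.
\end{lem}

\begin{proof}
For positive integers $a,b$ and $g=s^a(1-s)^b$, one has
$$(a+D)g=(a+b)\,s\,g,\qquad(b-D)g=(a+b)(1-s)\,g.$$
Starting from $g=y$, these rules give
$$U(1-U)=\frac16(1+D)(5+D)y,\qquad\frac{19}{15}\psi_2V=\frac1{12}(1-D)(2-D)(7+D)y.$$
After integration by parts, $I_m(5)$ is therefore a positive multiple of $\int_\R y\,G(D)D^my\,d\xi$, where
$$G(D)=(1+D)^2(2+D)(5+D)(7-D)=70+179D+148D^2+38D^3-2D^4-D^5.$$
Let $\beta_j=\int_\R(D^jy)^2d\xi$. Then $\int_\R yD^{2j}y=(-1)^j\beta_j$, while odd derivatives contribute zero. Hence, up to a nonzero factor, $I_{2j}(5)$ and $I_{2j-1}(5)$ are equal to
$$E_j=70-148\frac{\beta_{j+1}}{\beta_j}-2\frac{\beta_{j+2}}{\beta_j}\qquad\hbox{and}\qquad O_j=179-38\frac{\beta_{j+1}}{\beta_j}-\frac{\beta_{j+2}}{\beta_j},$$
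respectively. The Cauchy-Schwarz inequality gives $\beta_{j+1}^2=(\int_\R D^jy\,D^{j+2}y)^2\leq\beta_j\beta_{j+2}$. So both sequences $(E_j)$ and $(O_j)$ are nonincreasing.

The Fourier transform of $y$ is $\pi\omega/\sinh(\pi\omega)$. By Plancherel's theorem, $\beta_j=|B_{2j+2}|$, where $B_{2j+2}$ is a Bernoulli number; this is the identity of \cite{gv}. Thus
$$(\beta_0,\dots,\beta_7)=\Big(\frac16,\ \frac1{30},\ \frac1{42},\ \frac1{30},\ \frac5{66},\ \frac{691}{2730},\ \frac76,\ \frac{3617}{510}\Big).$$
These values give
$$\beta_0E_0>6,\qquad\beta_1E_1<-1,\qquad\beta_4O_4>2,\qquad\beta_5O_5<-6.$$
By monotonicity, no term of either sequence is zero.
\end{proof}

\begin{lem}\label{analytic}
For every integer $m\geq0$, the function $I_m$ is real analytic on $(1,\infty)$.
\end{lem}

\begin{proof}
We indicate the dependence on $k$ by a superscript. Let $\mathcal C^2=\{h\in\mathcal C:h',h''\in\mathcal C\}$. The wave $\Phi^k$ depends continuously on $k$ in $C^2_{loc}$; see \cite{K1} or \cite[Lemma 6.1]{source}. By monotonicity and the equation, it does so in $\mathcal C^2$ as well. The pair $(\Phi^k,0)$ is a zero of the polynomial map
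$$\mathcal C^2\times\R\ni(\varphi,c)\longmapsto\big(\varphi''+c\varphi'+F_{(1,1,k,k)}(\varphi),\ \varphi_1(0)+\varphi_2(0)-1\big)\in\mathcal C\times\R.$$
The derivative at this zero is
$$(h,c)\longmapsto\big(\cL^kh+c\,(\Phi^k)',\ h_1(0)+h_2(0)\big).$$
It is invertible, by Proposition \ref{known} (ii) and the inequality $(\Phi^k)'(0)\ll\zero$. The analytic implicit function theorem shows that $k\mapsto\Phi^k$ is analytic with values in $\mathcal C^2$. By the equation, all $\xi$-derivatives of $\Phi^k$ are analytic in $k$ with values in $\mathcal C$.

The spectral projection of $\cL^k$ associated with the isolated eigenvalue $0$ is then analytic in $k$ as well \cite[Chapter VII]{kato}. This projection is $h\mapsto-(\int_\R\Psi^k\cdot h)(\Phi^k)'$. Evaluating its first component at $\xi=0$, we see that the functional $h\mapsto\int_\R\Psi^k\cdot h$ on $\mathcal C$ is analytic in $k$. The conclusion follows from \eqref{def-I}.
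\end{proof}

\end{document}
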